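# Near-Optimal Sampling and Scheduling for Timely Monitoring of Arbitrarily Correlated Sources

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how to sample and schedule $m$ correlated sources that share a channel with random delay, so as to minimize the time-average mean-square error at a monitor. The sources form a Gauss–Markov vector with an arbitrary noise covariance $Q$ and an arbitrary symmetric, non-expanding drift. Existing guarantees for correlated sources deteriorate without bound as the correlation grows. We determine the minimum error up to a universal constant, and show that a Maximum Variance Reduction (MVR) scheduler with a threshold sampler attains it. For Wiener sources, the error is governed by the spectral quantity $(\operatorname{tr}Q^{1/2})^2$. In this case the policy is within a factor 2 of optimal when the squared coefficient of variation of the delay is at most 3, and within a factor 3 for every delay law with a finite second moment. For general drift the factor is 31. These guarantees hold even against policies whose packets carry arbitrary linear combinations of the past values of all sources. In contrast, every scheduler that ignores correlation, including Maximum Age First, can lose a factor of order $\sqrt m$.

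## I. Introduction

Age of information, the time since the newest delivered update was generated [2], has become a standard measure of freshness in status update systems. One reason is that it predicts estimation quality. If a Gauss–Markov signal is sampled without looking at its values, then the mean-square error (MSE) at the monitor is an increasing function of the age [4], [5].

Bedewy, Sun, Kompella, and Shroff [1] studied $m$ sources that share a channel with random delay. They minimize a sum of identical penalties of the $m$ ages and prove a separation principle. The Maximum Age First (MAF) scheduler is optimal for every sampler, and the best sampler can then be found by dynamic programming over the age vector.

A sum of per-source penalties describes the estimation error when the sources are independent. In the applications that motivate the problem, they seldom are. Neighboring thermometers see the same weather, and heat flows between them. The sensors of a vehicle observe one moving body. A packet from one source then carries information about the others, and the error depends on the whole transmission history through an $m\times m$ covariance matrix. Neither the exchange argument behind MAF nor the per-source decomposition behind index policies applies. Even for Wiener sources in slotted time, the known upper and lower bounds on the minimum error [10] can differ by a factor of order $m$.

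We ask how accurately correlated sources can be tracked over such a channel, and by which policy. Our contributions are as follows.

- We characterize the minimum error up to a factor that does not depend on the number of sources, their correlation, their coupling, or the delay law (Theorem 1). The characterization involves only a bandwidth term, given by a matrix water-filling equation, and a delay term from the single-source problem.

- We obtain an approximate separation principle. The MVR scheduler, which reduces to MAF for independent identical sources, is paired with a sampler that has one scalar threshold. Each decision takes $O(m^3)$ arithmetic operations, and no dynamic program is needed.

- For Wiener sources the factor is 2 or 3, depending on the variability of the delay (Theorem 2). In the slotted model of [10], the minimum error lies between $(\tau^2-q)/2$ and $\tau^2-q$ for every $Q$, where $\tau=\operatorname{tr}Q^{1/2}$ and $q=\operatorname{tr}Q$ (Corollary 1).

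- Our lower bound allows each packet to mix all sources and all past times linearly (Proposition 2). Hence linear coding across sensors gains at most a constant factor over sending raw samples. Ignoring correlation, however, can cost a factor $\sqrt m/9$ (Proposition 3).

## II. Related Works

For one source and random delay, threshold samplers minimize the age and its non-decreasing penalties [3], [4]. Our sampler and the argument of Lemma 2 come from this line of work. For independent sources with unequal weights, randomized and Max-Weight schedulers have constant-factor guarantees [6], [7], and an approximation scheme is known for the closely related data broadcast problem with unit-length messages [8]. Index policies for independent Gauss–Markov sources were developed in [9].

The closest work on correlated sources is by Ramakanth, Tripathi, and Modiano [10]. For Wiener sources in slotted time, they bound the error between two weighted sums of ages. The upper bound uses the marginal variances, and the lower bound uses the conditional variances given all other sources. The resulting guarantee depends on how far apart these two sets of weights are. Shisher et al. [11] treat general non-separable penalties, with an optimality gap that grows with a correlation parameter. Li and Uysal [12] establish a separation principle with MAF for a pair of correlated Wiener processes under random delay. To our knowledge, no earlier policy has a guarantee that is uniform over all correlation structures.

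Our problem is also a case of sensor scheduling for Kalman filtering. Known results there include approximation by periodic schedules [13], convex bounds for noisy sensors that can switch arbitrarily fast [14], and randomized selection with fixed probabilities [15]. The related design-time selection problem has no polynomial-time constant-factor approximation unless P = NP [16].

We borrow two tools from numerical linear algebra. Choosing a coordinate with probability proportional to its residual variance is the adaptive sampling rule of [17] and the randomly pivoted Cholesky rule of [18]. The averaging identity in Lemma 1(i) comes from [18], where it is applied to a fixed matrix. Controlling rank-one updates by a spectral potential is familiar from [19]. The potentials used here, and their application to a covariance that is continually replenished by noise, appear to be new.

## III. Model and Formulation

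### A. Notations

We write $\preceq$ for the positive semidefinite order and $B_+$ for the positive part of a symmetric matrix $B$. The operator, Frobenius, and nuclear norms are $\|\cdot\|$, $\|\cdot\|_F$, and $\|\cdot\|_1$. The standard basis vectors are $e_1,\dots,e_m$, and $x\vee y=\max\{x,y\}$. We set $0/0=0$. The standard matrix facts that we use can be found in [20].

### B. System Model

Source $l$ observes coordinate $l$ of the process

$$dX(t)=-AX(t)\,dt+Q^{1/2}\,dW(t),\qquad X(0)=0,$$

where $W$ is a standard Brownian motion in $\mathbb R^m$. The matrices $A\succeq0$ and $Q\succeq 0$ are symmetric, $Q\ne0$, and they need not commute. The choice $A=0$ gives correlated Wiener sources. A diagonal $A$ gives correlated Ornstein–Uhlenbeck sources with different time constants, and a graph Laplacian gives diffusion over a network.

The process stays in $\mathcal H=\operatorname{range}(A+Q)$. We regard $A$, $Q$, and all covariances as operators on $\mathcal H$ and take inverses there.

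The channel is that of [1]. Packet $i$ is generated at time $S_i$ from source $r_i$, carries $X_{r_i}(S_i)$, and is delivered at time $D_i=S_i+Y_i$. After an immediate acknowledgment and a waiting time $Z_i\ge0$, the next packet is generated at $S_{i+1}=D_i+Z_i$. We put $T_i=Y_i+Z_i$. A dummy packet $0$ is generated at $S_0=0$.

The service times $Y_i$ are i.i.d. copies of $Y\geq 0$ and are independent of $X$. We assume only that $\mu=\mathbb E[Y]>0$ and $\mathbb E[Y^2]<\infty$.

Without observations, an error covariance $P$ evolves in time $s$ to

$$\Phi_s(P)=e^{-As}Pe^{-As}+\int_0^s e^{-Au}Qe^{-Au}\,du .$$

Let $G(s)=\operatorname{tr}\Phi_s(0)$. Let $\theta_k$ be the eigenvalues of $A$, and let $q_k$ be the diagonal entries of $Q$ in a corresponding orthonormal eigenbasis. Then

$$G(s)=\sum_k q_k\int_0^s e^{-2\theta_ku}\,du. \tag{1}$$

Thus $G$ is concave and non-decreasing, and $0\le G(s)\le qs$, where $q=\operatorname{tr}Q$.

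### C. Decision Policies

At time $D_i$, the sampler chooses $Z_i$ and the scheduler chooses $r_{i+1}$. They may use past decisions, past service times, delivered values, and private randomness, but not undelivered signal values. We require $\mathbb E[Z_i]<\infty$. Let $\mathcal D$ be the set of these policies.

Our lower bounds hold for a larger class $\mathcal D_{\rm lin}$. In this class, packet $i$ carries any finite linear combination of the values $X_l(t)$, $1\le l\le m$, $t\le S_i$, chosen from the same information. This includes policies that sample many sources simultaneously and queue the packets.

Condition on the service times and the private randomness. Each packet is then a linear measurement of a Gaussian process, selected on the basis of earlier measurements. By induction, the posterior is Gaussian, and the best estimate $\hat X(t)$ is its mean.

Let $P_i^-$ and $P_i^+$ be the posterior covariances of $X(S_i)$ before and after packet $i$ is taken into account. Then $P_0^\pm=0$, and

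$$P_{i+1}^-=\Phi_{T_i}(P_i^+),\qquad P_i^--P_i^+\succeq0,\qquad \operatorname{rank}(P_i^--P_i^+)\le1. \tag{2}$$

For a policy in $\mathcal D$ with $r_i=l$,

$$P_i^+=P_i^--\frac{P_i^-e_le_l^{\mathsf T}P_i^-}{(P_i^-)_{ll}}. \tag{3}$$

The matrices $P_i^\pm$ are independent of $Y_i$ and $Y_{i+1}$, and $P_i^\pm\preceq\Phi_{S_i}(0)$. For $t\in[D_i,D_{i+1})$, the conditional MSE is $\operatorname{tr}\Phi_{t-S_i}(P_i^+)$. We write $a_i=\operatorname{tr}P_i^+$.

### D. Optimization Problem

Define

$$N_n=\mathbb E\int_{D_0}^{D_n}\|X(t)-\hat X(t)\|^2dt,\qquad L_n=\mathbb E[D_n-D_0]=\sum_{i=0}^{n-1}\mathbb E[T_i].$$

The total-average error of a policy $d$ is $\mathcal E(d)=\limsup_{n\to\infty}N_n/L_n$. We are interested in

$$\mathcal E_{\rm opt}=\inf_{d\in\mathcal D}\mathcal E(d),\qquad \mathcal E_{\rm lin}=\inf_{d\in\mathcal D_{\rm lin}}\mathcal E(d)\le\mathcal E_{\rm opt}.$$

If $A=\theta I$ and $Q=I$, the MSE of a policy in $\mathcal D$ is $\sum_l g(\Delta_l(t))$. Here $\Delta_l$ is the age of source $l$ and $g(x)=\int_0^xe^{-2\theta u}du$. In this case $\mathcal E$ is the total-average age-penalty of [1].

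## IV. Near-Optimal Decision Policy

The error has two causes: the channel carries few packets, and each packet is late. We first assign a number to each cause. We then show that one policy performs as these numbers predict, and that no policy does much better.

### A. The Bandwidth and Delay Terms

For a sampling rate $\lambda>0$, let $\nu>0$ solve the water-filling equation

$$\operatorname{tr}\left[(A^2+Q/\nu)^{1/2}-A\right]=\lambda. \tag{4}$$

The left side is continuous and decreases strictly from $\infty$ to $0$. Hence $\nu$ is unique and can be found by bisection. Put

$$M=(A^2+Q/\nu)^{1/2},\qquad \Lambda(\lambda)=\lambda\nu .$$

The matrix $\nu(M-A)$ solves the Riccati equation $AP+PA+P^2/\nu=Q$. Thus $\Lambda(\lambda)$ is the steady-state error of a Kalman–Bucy filter that watches all sources in white noise of intensity $\nu$.

**Definition 1.** The *threshold sampler* with parameter $\beta\ge0$ uses $Z_i=(\beta-Y_i)\vee0$. Its rate is $\lambda_\beta=1/\mathbb E[Y\vee\beta]$. The choice $\beta=0$ is the zero-wait sampler.

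Let $\psi(x)=\mathbb E\int_0^xG(Y+s)\,ds$. The *bandwidth term* and the *delay term* are

$$\Lambda_\beta=\Lambda(\lambda_\beta),\qquad F_\beta=\lambda_\beta\,\mathbb E[\psi(Y\vee\beta)].$$

The delay term is the error that would remain if every packet carried the whole vector $X(S_i)$. To see this, let $\Psi(x)=\int_0^xG(s)\,ds$. Since $Y_{i+1}$ is independent of $T_i$ and has the law of $Y_i$, every policy satisfies

$$\mathbb E\int_{D_i}^{D_{i+1}}G(t-S_i)\,dt=\mathbb E[\Psi(T_i+Y_{i+1})-\Psi(Y_i)]=\mathbb E[\psi(T_i)]. \tag{5}$$

Jensen's inequality, applied to the concave function $G$ and the convex function $\Psi$, also gives

$$\mathbb E[G(Y\vee\beta)]\le G(1/\lambda_\beta)\le2\lambda_\beta\Psi(1/\lambda_\beta)\le2\lambda_\beta\mathbb E[\Psi(Y\vee\beta)]\le2F_\beta. \tag{6}$$

### B. The Scheduler

**Definition 2.** Let $P=P_i^-$. The *Maximum Variance Reduction* (MVR) scheduler serves a source that maximizes

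$$I_l(P)=\frac{(PM^{-1}P)_{ll}}{P_{ll}}.$$

The *variance-proportional* scheduler serves source $l$ with probability $P_{ll}/\operatorname{tr}P$. If $P=0$, either may serve any source.

Let $d_\beta$ denote either scheduler combined with the threshold sampler $\beta$, with $M$ computed at rate $\lambda_\beta$. All our results hold for both schedulers.

If $A=\theta I$ and $Q=I$, then MVR is MAF. If $A=0$ and $Q$ is diagonal, it serves the source with the largest $\sqrt{Q_{ll}}\,\Delta_l$, which is a Max-Weight rule.

The analysis uses the following quantities:

$$V(P)=\operatorname{tr}(M^{-1}P),\qquad \Gamma(P)=\frac{\operatorname{tr}(PM^{-1}P)}{\operatorname{tr}P},$$

$$h=\frac{\operatorname{tr}(M^{-1}Q)}{\nu},\qquad J=M^{-1}A+AM^{-1}.$$

**Lemma 1.**

(i) Under either scheduler, $\mathbb E[V(P_i^-)-V(P_i^+)\mid P_i^-]\ge\Gamma(P_i^-)$.

(ii) We have $h\ge\lambda$ and $\|J\|\le2$. Moreover, every $P\succeq0$ on $\mathcal H$ satisfies

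$$\operatorname{tr}(JP)+\lambda\Gamma(P)\ge(h/\lambda)\operatorname{tr}P .$$

*Proof.* See Appendix A. ∎

**Proposition 1.** For every $\beta\ge0$,

$$\mathcal E(d_\beta)\le F_\beta+\left(2\sqrt{F_\beta}+\sqrt{\Lambda_\beta+8F_\beta}\right)^2. \tag{7}$$

If $A=0$ and $\tau=\operatorname{tr}Q^{1/2}$, then

$$\mathcal E(d_\beta)\le(\tau^2-q)\,\mathbb E[Y\vee\beta]+F_\beta. \tag{8}$$

*Proof.* Noise raises $V$ at a constant rate. By Lemma 1, the drift and the samples together lower $V$ at a rate proportional to the current error. Balancing the two effects bounds the average error. The details are in Appendix B. ∎

### C. The Sampler and the Lower Bound

Among all samplers with a given average rate, a threshold sampler has the smallest delay term.

**Lemma 2.** For every $d\in\mathcal D_{\rm lin}$ and $n\ge1$, there is a $\beta\ge0$ with $\lambda_\beta=n/L_n$ and $N_n/L_n\ge F_\beta$.

*Proof.* See Appendix C. ∎

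The bandwidth bound needs a different idea. An exact sample carries infinite mutual information and can remove an arbitrarily large variance. We instead use the fact that it changes the covariance by rank one.

**Proposition 2.** We have

$$\mathcal E_{\rm lin}\ge\inf_{\beta\ge0}\max\{\Lambda_\beta/4,\;F_\beta\},\qquad \mathcal E_{\rm lin}\ge\Lambda_0/4. \tag{9}$$

If $A=0$, then

$$\mathcal E_{\rm lin}\ge\inf_{\beta\ge0}\max\left\{\tfrac12\tau^2\,\mathbb E[Y\vee\beta]+q\mu,\;F_\beta\right\}. \tag{10}$$

*Proof.* We construct a bounded function of the eigenvalues of a rescaled covariance. By eigenvalue interlacing, no packet lowers it by more than $1/2$. Between packets it rises quickly unless the error is large. The details are in Appendix D. ∎

Combining the two propositions gives our main result.

**Theorem 1.** Let $\Theta=\inf_{\beta\ge0}\max\{\Lambda_\beta/4,F_\beta\}$. For all $m$, $A$, $Q$, and $Y$ as in Section III, there is a $\beta\geq 0$ such that

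$$\Theta\le\mathcal E_{\rm lin}\le\mathcal E_{\rm opt}\le\mathcal E(d_\beta)\le31\,\Theta .$$

*Proof.* The first inequality is (9). By (7),

$$\mathcal E(d_\beta)\le(17+8\sqrt3)\max\{\Lambda_\beta/4,F_\beta\},$$

and $17+8\sqrt3<31$. By (6), $\Theta\ge G(\mu)/2>0$. Hence any $\beta$ that comes sufficiently close to the infimum works. ∎

**Remark 1.** The threshold is found by minimizing an explicit function of one variable. When bandwidth is the main limitation, that is, when $F_0/\Lambda_0\to0$, (7) and (9) show that the zero-wait policy $d_0$ is within a factor $4+o(1)$ of $\mathcal E_{\rm lin}$.

### D. Special Case of Wiener Sources

Let $A=0$. Then $\Lambda(\lambda)=\tau^2/\lambda$, and the MVR rule does not depend on $\beta$. The right side of (8) becomes

$$U_\beta=(\tau^2-q)\,\mathbb E[Y\vee\beta]+q\mu+\frac{q\,\mathbb E[(Y\vee\beta)^2]}{2\,\mathbb E[Y\vee\beta]}.$$

This function is continuous and tends to infinity with $\beta$, so it has a minimizer $\beta^*$.

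**Theorem 2.** Let $A=0$, and let $Q$ be arbitrary.

(i) For every delay law, $\mathcal E(d_{\beta^*})\le U_{\beta^*}\le3\,\mathcal E_{\rm lin}$.

(ii) The zero-wait policy satisfies

$$\frac{\tau^2\mu}{2}+q\mu\le\mathcal E_{\rm lin}\le\mathcal E(d_0)\le\tau^2\mu+\frac{q\,\mathbb E[Y^2]}{2\mu}.$$

In particular, $\mathcal E(d_0)\le2\,\mathcal E_{\rm lin}$ whenever $\mathbb E[Y^2]\le4\mu^2$.

*Proof.* For each $\beta$, the value $U_\beta$ is at most three times the maximum in (10). Taking infima gives (i). For (ii), use $\mathbb E[Y\vee\beta]\ge\mu$ in (10), and set $\beta=0$ in (8). ∎

The moment condition in (ii) covers constant, exponential, and geometric service times. The lower bound is attained when $Q=I$ and $Y\equiv1$, since round robin then has error $m^2/2+m$.

In the slotted model of [10], one coordinate of a Gaussian random walk with increment covariance $Q$ is observed in each slot. The cost is the average error just after the observation. Let $P_{\rm OPT}$ be its minimum when the initial state is known.

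**Corollary 1.** For every $Q\succeq0$,

$$\tfrac12(\tau^2-q)\le P_{\rm OPT}\le\tau^2-q,$$

and the cost of MVR is at most $\tau^2-q$.

*Proof.* Take $Y\equiv1$ and $Z_i=0$. The slotted cost is $\limsup_n\frac1n\sum_{i<n}\mathbb E[a_i]$, which equals $\mathcal E(d)-3q/2$. Apply Theorem 2(ii). ∎

## V. Comparison with Age-Based Scheduling

For invertible $Q$, let $\tilde q_l=1/(Q^{-1})_{ll}$. The bounds of [10, Theorem 3] are

$$\frac12\Big[\Big(\sum_l\sqrt{\tilde q_l}\Big)^2-\sum_l\tilde q_l\Big]\le P_{\rm OPT}\le\Big(\sum_l\sqrt{Q_{ll}}\Big)^2-q .$$

Consider sources with unit variances and pairwise correlation $1-1/m$. As $m\to\infty$, these bounds are asymptotic to $m/2$ and $m^2$. Since $\tau\sim2\sqrt m$, the bounds of Corollary 1 are asymptotic to $3m/2$ and $3m$.

The next result shows that a better analysis of age-based policies could not give a uniform guarantee. Call a policy in $\mathcal D$ *correlation-blind* if its decisions depend neither on the off-diagonal entries of $Q$ nor on the sample values. The monitor still uses the optimal estimator for the true $Q$. MAF with any age-based sampler is such a policy.

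**Proposition 3.** Let $m=k^2$ with $k\ge2$, let $A=0$, and let $Y\equiv1$. For every correlation-blind policy $d$, there is a $Q$ with unit diagonal such that

$$\mathcal E(d)\ge\frac{\sqrt m}{9}\,\mathcal E_{\rm opt}.$$

*Proof.* Choose a set $\mathcal K$ of $k$ sources and let them be independent standard Wiener processes. Let all remaining sources be copies of one further independent standard Wiener process. Then $\tau=k+\sqrt{m-k}\le2k$ and $q=m$. By Theorem 2(ii), $\mathcal E_{\rm opt}\le9m/2$.

The error of $d$ at time $t$ is at least $\sum_{l\in\mathcal K}\Delta_l(t)$, and the law of the ages does not depend on $\mathcal K$. Averaging over all choices of $\mathcal K$ gives $(k/m)\sum_l\Delta_l(t)$.

The long-run average of $\sum_l\Delta_l(t)$ is the error of the same policy for $Q=I$. By Theorem 2(ii), it is at least $m^2/2$. Hence $\mathcal E(d)\ge km/2$ for some $\mathcal K$. ∎

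## VI. Conclusion

We determined, up to a universal constant, the minimum error for tracking correlated and diffusively coupled sources over a channel with random delay. The MVR scheduler and a threshold sampler attain this bound, even in comparison with linear coding across all sources. For Wiener sources, the classical square-root law survives arbitrary correlation once the variances are replaced by the eigenvalues of $Q$.

We do not claim that the factors 2, 3, and 31 are best possible. Our proofs use a symmetric, non-expanding drift, exact samples, a common delay law, and decisions that do not see undelivered signal values. We leave open how far these assumptions can be relaxed.

## Appendix A: Proof of Lemma 1

(i) Let $P=P_i^-$. The case $P=0$ is trivial. By (3), serving source $l$ lowers $V$ by exactly $I_l(P)$. If $P_{ll}=0$, then row $l$ of $P$ vanishes. Therefore

$$\sum_l\frac{P_{ll}}{\operatorname{tr}P}\,I_l(P)=\Gamma(P).$$

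This proves the claim for the variance-proportional scheduler. The largest index is at least this average, which proves it for MVR.

(ii) Since $A^2\preceq M^2$, we have $\|AM^{-1}\|\le1$, and so $\|J\|\le2$. Operator monotonicity of the square root gives $A\preceq M$. Hence $A^{1/2}M^{-1}A^{1/2}\preceq I$, and $\operatorname{tr}(M^{-1}A^2)\le\operatorname{tr}A$.

Let $H=M-A$ and $\eta=\operatorname{tr}(HM^{-1}H)$. Using $Q/\nu=M^2-A^2$, we get

$$h=\operatorname{tr}M-\operatorname{tr}(M^{-1}A^2),\qquad \eta=\operatorname{tr}M-2\operatorname{tr}A+\operatorname{tr}(M^{-1}A^2).$$

By (4), $\operatorname{tr}H=\lambda$. It follows that $h\ge\lambda$ and $h+\eta=2\lambda$.

Next, $J=2I-M^{-1}H-HM^{-1}$. By the Cauchy–Schwarz inequality,

$$2\operatorname{tr}(PM^{-1}H)\le2\|M^{-1/2}P\|_F\|M^{-1/2}H\|_F=2\sqrt{\eta\,\Gamma(P)\operatorname{tr}P}\le\lambda\Gamma(P)+\frac\eta\lambda\operatorname{tr}P .$$

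Therefore $\operatorname{tr}(JP)+\lambda\Gamma(P)\ge(2-\eta/\lambda)\operatorname{tr}P=(h/\lambda)\operatorname{tr}P$. ∎

## Appendix B: Proof of Proposition 1

Write $\lambda,\Lambda,F$ for $\lambda_\beta,\Lambda_\beta,F_\beta$. Under $d_\beta$, the intervals $T_i=Y_i\vee\beta$ are i.i.d. with mean $1/\lambda$, and $T_i$ is independent of $P_i^\pm$. All expectations below are finite, because $\operatorname{tr}P_i^\pm\le qS_i$ and $\mathbb E[Y^2]<\infty$.

Put $\bar a=\frac1n\sum_{i<n}\mathbb E[a_i]$. Since $\|e^{-As}\|\le1$, the error on $[D_i,D_{i+1})$ is at most $a_i+G(t-S_i)$. The length of this interval is independent of $a_i$ and has mean $1/\lambda$. By (5),

$$N_n/L_n\le\bar a+F. \tag{11}$$

It remains to bound $\bar a$ uniformly in $n$.

**Wiener sources.** Let $A=0$ and $R=Q^{1/2}$, so that $M=R/\sqrt\nu$. The Cauchy–Schwarz inequality gives $(\operatorname{tr}P)^2\le\tau\operatorname{tr}(PR^{-1}P)$. Hence $\Gamma(P)\ge\sqrt\nu\,\operatorname{tr}P/\tau$.

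Between samples $i$ and $i+1$, the function $V$ rises by $\sqrt\nu\,\tau T_i$. It starts at zero and is nonnegative. Thus Lemma 1(i) yields

$$\sum_{i=1}^n\mathbb E[\operatorname{tr}P_i^-]\le\tau^2n/\lambda .$$

Since $\operatorname{tr}P_{i+1}^-=a_i+qT_i$, we get $\bar a\le(\tau^2-q)/\lambda$. Together with (11), this proves (8).

**General drift.** Let $\delta_i=\operatorname{tr}(P_i^--P_i^+)$. We proceed in three steps.

*Step 1: The covariance changes little within a cycle.* Let $P=P_i^+$ and $E_s=I-e^{-As}$. Work in the eigenbasis of $A$. Because $P\preceq\Phi_{S_i}(0)$, we have $P_{kk}\le q_k/(2\theta_k)$ whenever $\theta_k>0$. Using $(1-y)^2\le1-y^2$ on $[0,1]$ and (1), we obtain

$$\|E_sP^{1/2}\|_F^2=\sum_k(1-e^{-\theta_ks})^2P_{kk}\le G(s).$$

Now $e^{-As}Pe^{-As}-P=-E_sPe^{-As}-PE_s$. Each term on the right has nuclear norm at most $\|E_sP^{1/2}\|_F\|P^{1/2}\|_F$. Consequently,

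$$\|\Phi_s(P_i^+)-P_i^-\|_1\le\delta_i+G(s)+2\sqrt{a_iG(s)}. \tag{12}$$

*Step 2: Balance of $V$.* Let $x=h/\lambda\ge1$, so that $\nu h=x\Lambda$. The flow satisfies $\frac{d}{ds}\Phi_s=Q-A\Phi_s-\Phi_sA$. Hence

$$\frac{d}{ds}V(\Phi_s(P_i^+))=x\Lambda-\operatorname{tr}\big(J\Phi_s(P_i^+)\big).$$

Replace $\Phi_s(P_i^+)$ by $P_i^-$ using (12) and $\|J\|\le2$. Then apply Lemma 1(ii) to $P_i^-$, whose trace is $a_i+\delta_i$. Since $2-x\le1$, this gives

$$\frac{d}{ds}V(\Phi_s(P_i^+))\le x\Lambda+\lambda\Gamma(P_i^-)-xa_i+\delta_i+2G(s)+4\sqrt{a_iG(s)}.$$

Integrate over $[0,T_i]$ and take expectations. We use the independence of $T_i$ and $P_i^\pm$, the bound $\lambda\mathbb E[\Psi(T_i)]\le F$ from (6), and the Cauchy–Schwarz inequality for the last term. The result is

$$\lambda\,\mathbb E[V(P_{i+1}^-)-V(P_i^+)]\le x\Lambda+\lambda\mathbb E[\Gamma(P_i^-)]-x\mathbb E[a_i]+\mathbb E[\delta_i]+2F+4\sqrt{\mathbb E[a_i]\,F}.$$

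Adding the inequality of Lemma 1(i), multiplied by $\lambda$, cancels the term in $\Gamma$. For $i=0$ that inequality is trivial. Now sum over $i<n$. Since $V(P_0^-)=0\le V(P_n^-)$ and the square root is concave,

$$x\bar a\le x\Lambda+\frac1n\sum_{i<n}\mathbb E[\delta_i]+2F+4\sqrt{\bar aF}. \tag{13}$$

*Step 3: The average jump is small.* By (2), $\delta_{i+1}\le a_i-a_{i+1}+G(T_i)$, and $a_0=\delta_0=0$. Telescoping and (6) give $\frac1n\sum_{i<n}\mathbb E[\delta_i]\le2F$.

Dividing (13) by $x\ge1$, we obtain $\bar a\le\Lambda+4F+4\sqrt{\bar aF}$. Equivalently,

$$(\sqrt{\bar a}-2\sqrt F)^2\le\Lambda+8F.$$

Together with (11), this proves (7). ∎

## Appendix C: Proof of Lemma 2

The function $\beta\mapsto\mathbb E[Y\vee\beta]$ is continuous, equals $\mu$ at $0$, and is unbounded. Since $L_n/n\ge\mu$, we can choose $\beta$ with $\mathbb E[Y\vee\beta]=L_n/n$.

Put $T_i'=Y_i\vee\beta$. The function $\psi$ is convex and differentiable, so

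$$\psi(T_i)\ge\psi(T_i')+\psi'(T_i')(T_i-T_i')\ge\psi(T_i')+\psi'(\beta)(T_i-T_i').$$

The second inequality holds because either $T_i'=\beta$, or $\beta<T_i'=Y_i\le T_i$. By the choice of $\beta$, we have $\sum_{i<n}\mathbb E[T_i-T_i']=0$.

The error on $[D_i,D_{i+1})$ is at least $G(t-S_i)$. Therefore (5) gives

$$N_n\ge\sum_{i<n}\mathbb E[\psi(T_i)]\ge n\,\mathbb E[\psi(Y\vee\beta)]=L_nF_\beta. \qquad ∎$$

## Appendix D: Proof of Proposition 2

Fix $d\in\mathcal D_{\rm lin}$. Define $P(t)=\Phi_{t-S_i}(P_i^+)$ for $S_i\le t<S_{i+1}$. This is the covariance that the monitor would have if each packet were delivered when it is generated. By (2) and the monotonicity of $\Phi_s$, the true error at time $t\ge D_0$ is at least $\operatorname{tr}P(t)$.

The key step is the following sample-path inequality.

**Lemma 3.** Suppose that $K\succ0$ and $B\succeq0$ on $\mathcal H$, together with $\kappa>0$, satisfy

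$$AK+KA\preceq B,\qquad Q+B\preceq\kappa K^2 .$$

Then, for $n\ge1$, $u\in[0,S_1]$, and $v\in[S_n,S_{n+1}]$,

$$\kappa\int_u^v\operatorname{tr}P(t)\,dt\ge(v-u)\operatorname{tr}(K^{-1}Q)-\frac{n+m}{2}.$$

*Proof.* Define

$$\Xi=K^{-1/2}PK^{-1/2},\qquad \varphi(y)=-\tfrac12\big((1-y)\vee0\big)^2,\qquad \Upsilon=\operatorname{tr}\varphi(\Xi).$$

On $[0,\infty)$, the function $\varphi$ is continuously differentiable and non-decreasing, with range $[-1/2,0]$. Thus $-m/2\le\Upsilon\le0$.

*At a sample,* $\Xi$ decreases by a positive semidefinite matrix of rank at most one. The old and new eigenvalues therefore interlace:

$$\xi_1^-\ge\xi_1^+\ge\xi_2^-\ge\xi_2^+\ge\dots\ge0.$$

The intervals $[\xi_k^+,\xi_k^-]$ have disjoint interiors. Hence $\Upsilon$ drops by at most the total increase of $\varphi$, which is $1/2$.

*Between samples,* $\dot P=Q-AP-PA$. The matrix $C=\varphi'(\Xi)=(I-\Xi)_+$ commutes with $\Xi$. Differentiating and using the cyclic property of the trace gives

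$$\dot\Upsilon=\operatorname{tr}\big(CK^{-1/2}QK^{-1/2}\big)-\operatorname{tr}\big(C\,\Xi\,K^{-1/2}(AK+KA)K^{-1/2}\big).$$

We have $C\succeq I-\Xi$ and $0\preceq C\Xi\preceq\Xi$. It follows that

$$\dot\Upsilon\ge\operatorname{tr}(K^{-1}Q)-\operatorname{tr}\big(\Xi K^{-1/2}(Q+B)K^{-1/2}\big)\ge\operatorname{tr}(K^{-1}Q)-\kappa\operatorname{tr}P .$$

Follow the path from time $u$ through samples $1,\dots,n$ to time $v$. The integral of $\dot\Upsilon$ equals the net change of $\Upsilon$ plus the $n$ drops. It is therefore at most $m/2+n/2$, which proves the lemma. ∎

**General drift.** Let $n>m$. Take any $\lambda\ge n/L_n$, with the corresponding $\nu$ and $M$, and set

$$K=\nu M,\qquad B=\nu(A^2+M^2),\qquad \kappa=2/\nu .$$

The first hypothesis of Lemma 3 follows from $(M-A)^2\succeq0$. The second holds with equality, since $Q+B=2\nu M^2$. By Lemma 1(ii), $\operatorname{tr}(K^{-1}Q)=h\ge\lambda$.

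Apply Lemma 3 on $[D_0,D_n]$ and take expectations. Since $n\le\lambda L_n$,

$$\frac{N_n}{L_n}\ge\frac\nu2\left(\lambda-\frac{n+m}{2L_n}\right)\ge\frac{\Lambda(\lambda)}{4}\left(1-\frac mn\right).$$

Choosing $\lambda=1/\mu$ and letting $n\to\infty$ proves the second bound in (9).

Choosing instead $\lambda=n/L_n=\lambda_\beta$, with $\beta$ from Lemma 2, gives

$$\frac{N_n}{L_n}\ge\left(1-\frac mn\right)\max\{\Lambda_\beta/4,F_\beta\}\ge\left(1-\frac mn\right)\Theta .$$

Letting $n\to\infty$ proves the first bound in (9).

**Wiener sources.** Let $A=0$. The error on $[D_i,D_{i+1})$ is exactly $a_i+q(t-S_i)$. Since $a_i$ is independent of both $Y_i$ and $Y_{i+1}$, we have $\mathbb E[a_i(Z_i+Y_{i+1})]=\mathbb E[a_iT_i]$. Also, $\psi(x)=q\mu x+qx^2/2$. Hence (5) gives

$$N_n=\sum_{i<n}\mathbb E\left[a_iT_i+\tfrac12qT_i^2+q\mu T_i\right]=\mathbb E\int_0^{S_n}\operatorname{tr}P(t)\,dt+q\mu L_n .$$

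Let $\lambda=n/L_n=\lambda_\beta$, with $\beta$ from Lemma 2. Apply Lemma 3 on $[0,S_n]$ with

$$K=(\tau/\lambda)\,Q^{1/2},\qquad B=0,\qquad \kappa=\lambda^2/\tau^2 .$$

Here $\operatorname{tr}(K^{-1}Q)=\lambda$ and $\mathbb E[S_n]=L_n$. We obtain

$$\frac{N_n}{L_n}\ge\frac{\tau^2}{2\lambda_\beta}\left(1-\frac mn\right)+q\mu .$$

For the same $\beta$, Lemma 2 gives $N_n/L_n\ge F_\beta$. Thus $N_n/L_n$ is at least $1-m/n$ times the infimum in (10). Letting $n\to\infty$ completes the proof. ∎
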